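\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Sq}{Sq}

\begin{document}

\title{On the Hilbert basis theorem for unstable algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that, for every prime $p$, the mod $p$ cohomology of the Eilenberg--Mac Lane space $K(\Z/p,n)$ satisfies the ascending chain condition for ideals closed under the Steenrod operations if and only if $n\leq 2$. In particular, an unstable algebra with one generator over the Steenrod algebra need not be finitely presented.
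\end{abstract}

\maketitle

\section{Introduction}

The mod $p$ cohomology of a space may need infinitely many generators as a ring and only finitely many once the Steenrod operations are allowed. Eilenberg--Mac Lane spaces are the basic examples. N. Castellana, J. Crespo and J. Scherer \cite{CCS1, CCS2} studied Hopf spaces and classifying spaces with this property, and G. Powell \cite{Powell} characterized the unstable algebras that have it up to nilpotents. The corresponding condition for modules behaves well: every submodule of a finitely generated unstable module is finitely generated \cite[Chapter 1]{Schwartz}. One is therefore led to ask whether the Hilbert basis theorem holds for unstable algebras. In other words, does finite generation over the Steenrod algebra imply the ascending chain condition for invariant ideals, and hence finite presentation? To our knowledge this has not been decided, although we cannot point to a printed statement of the question.

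In this paper we answer the question at all primes. The basis theorem holds for generators of degree at most two, and it fails for a single generator of any degree $n\geq 3$ (Theorem~\ref{thm:main}). For the negative part we map an algebra with quadratic generators to a truncated algebra, and detect infinitely many independent elements of the kernel by explicit linear functionals. For the positive part we reduce the problem to Higman's lemma, following the method of D. E. Cohen \cite{Cohen}.

The closest earlier results are those of K. Ganapathy on ideals stable under the infinite general linear group. In characteristic two he constructed an infinite ascending chain of such ideals from cycles in graphs \cite{Ganapathy1}, building on work of J. Draisma, A. Krasilnikov and R. Krone (see \cite{Draisma}). Our example for $p=2$ is a transfer of his example to unstable algebras, for which we give a short direct proof. His examples in odd characteristic \cite{Ganapathy2} involve tensors of order $p$, while a class of degree three provides only tensors of order two for our purposes. For odd $p$ we therefore use a different construction. It relies on products of the Cartier forms $x^{p-1}dx$, whose Grassmann analogues appear in V. Shchigolev's work on $T$-spaces \cite{Shchigolev}.

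\section{Background information}

Let $p$ be a prime, let $\A$ be the mod $p$ Steenrod algebra, and let $\N=\{0,1,2,\dots\}$. We write $\beta$ for the Bockstein, $P^{i}$ for the reduced powers and $P=\sum_{i}P^{i}$ for the total power. If $p=2$, then $P^{i}$ means $\Sq^{i}$ and $\beta=\Sq^{1}$. The standard facts recalled in this section can be found in \cite[Chapter 1]{Schwartz}.

A graded $\A$-module is {\em unstable} if $\Sq^{i}c=0$ for $i>|c|$ when $p=2$, and if $\beta^{\epsilon}P^{i}c=0$ for $2i+\epsilon>|c|$, $\epsilon\in\{0,1\}$, when $p$ is odd. Here $|c|$ is the degree of a homogeneous element $c$. Submodules, quotients and tensor products of unstable modules are unstable. We denote by $\Sigma M$ the module $M$ with all degrees raised by one, and we call a module a {\em suspension} if it has the form $\Sigma M$ with $M$ unstable. Direct sums, submodules and quotients of suspensions are suspensions, and so is the tensor product of a suspension with an unstable module.

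All algebras in this paper are connected graded commutative $\F_{p}$-algebras, and all ideals are homogeneous. The positive degree part of an algebra $R$ is denoted by $R_{+}$. By an {\em $\A$-algebra} we mean an algebra with a structure of unstable module for which the Cartan formula holds, that is, $P$ is multiplicative and $\beta$ is a graded derivation. For example, the free graded commutative algebra $S(M)$ on a positively graded unstable module $M$ is an $\A$-algebra. (If $p=2$, it is a polynomial algebra.) An $\A$-algebra is an {\em unstable algebra} if, in addition,
$$\Sq^{|c|}c=c^{2}\quad (p=2),\qquad P^{|c|/2}c=c^{p}\quad (p\ \text{odd},\ |c|\ \text{even}).$$

\begin{remark}\label{rem:susp}
The operations on the left-hand sides of these formulas vanish on a suspension. Hence an $\A$-algebra $R$ is an unstable algebra provided that $R_{+}$ is a suspension and $c^{p}=0$ for all homogeneous $c\in R_{+}$.
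\end{remark}

An ideal of an $\A$-algebra is {\em invariant} if it is an $\A$-submodule. An unstable algebra is {\em generated over $\A$} by a set $X$ if it is generated as a ring by $\A X$. The algebra
$$H_{n}=H^{*}(K(\Z/p,n);\F_{p}),\qquad n\geq 1,$$
is the free unstable algebra on one class of degree $n$ \cite{Cartan, Serre}. Thus the unstable algebras generated over $\A$ by classes of degrees $n_{1},\dots,n_{s}$ are the quotients of $H_{n_{1}}\otimes\dots\otimes H_{n_{s}}$ by invariant ideals. An unstable algebra is {\em finitely presented} if it can be written as such a quotient with the ideal finitely generated as an invariant ideal.

We will need the explicit form of $H_{1}$ and $H_{2}$. If $p=2$, then $H_{1}=\F_{2}[u]$ with $|u|=1$, and
\begin{equation}\label{eq:H2even}
H_{2}=\F_{2}[y_{0},y_{1},\dots],\qquad |y_{a}|=2^{a}+1,\quad y_{a+1}=\Sq^{2^{a}}y_{a}.
\end{equation}
If $p$ is odd, then $H_{1}=\Lambda(t)\otimes\F_{p}[u]$ with $|t|=1$ and $u=\beta t$, and
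\begin{equation}\label{eq:H2odd}
H_{2}=\F_{p}[\iota]\otimes\Lambda(y_{0},y_{1},\dots)\otimes\F_{p}[z_{1},z_{2},\dots],
\end{equation}
where $|\iota|=2$, $y_{0}=\beta\iota$, $y_{a+1}=P^{p^{a}}y_{a}$ and $z_{a}=\beta y_{a}$. In this case $|y_{a}|=2p^{a}+1$ and $|z_{a}|=2p^{a}+2$.

Finally, let $F$ be the $\A$-submodule of $H_{1}$ generated by the class of degree one. It has a basis consisting of the elements $u_{a}=u^{p^{a}}$ ($a\in\N$), together with $t$ if $p$ is odd. We have $Pu_{a}=u_{a}+u_{a+1}$. For odd $p$ we also have $Pt=t$, $\beta t=u_{0}$ and $\beta u_{a}=0$.

\section{The main result}

Let us call an $\A$-algebra $R$ {\em weighted} if it is a direct sum of $\A$-submodules $R^{(k)}$, $k\in\N$, such that $R^{(0)}=\F_{p}$ and $R^{(k)}=R^{(1)}R^{(k-1)}$ for $k\geq 1$. Let $J=\bigoplus_{k}J^{(k)}$, with $J^{(k)}\subseteq R^{(k)}$, be an invariant ideal of $R$. We say that a weight $k\geq 1$ is {\em essential} for $J$ if
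$$J^{(k)}\neq R^{(1)}J^{(k-1)}.$$
By a {\em full family} in an $\A$-algebra we mean a family of invariant ideals $J_{X}$, indexed by the subsets $X$ of a countably infinite set, such that $J_{X}\subseteq J_{Y}$ if and only if $X\subseteq Y$. A full family contains infinite strictly ascending chains.

\begin{lemma}\label{lem:family}
If $J$ has infinitely many essential weights, then $R$ has a full family.
\end{lemma}

\begin{proof}
For a set $X$ of essential weights, put
$$J_{X}=R^{(1)}J+\sum_{k\in X}J^{(k)}.$$
This is an $\A$-submodule by the Cartan formula. It is an ideal because $R^{(1)}J_{X}\subseteq R^{(1)}J\subseteq J_{X}$. An essential weight $k$ belongs to $X$ exactly when $J^{(k)}\subseteq J_{X}$, and the assertion follows.
\end{proof}

\smallskip

Suppose first that $p=2$, and fix $n\geq 3$. Let $M$ be the submodule of $\Sigma^{n-2}(F\otimes F)$ formed by the symmetric tensors. It has the basis
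$$q_{a}=\Sigma^{n-2}(u_{a}\otimes u_{a}),\qquad s_{ab}=\Sigma^{n-2}(u_{a}\otimes u_{b}+u_{b}\otimes u_{a})\quad (a<b).$$
With the conventions $s_{ba}=s_{ab}$ and $s_{aa}=0$, we have
$$Pq_{a}=q_{a}+s_{a,a+1}+q_{a+1},\qquad Ps_{ab}=s_{ab}+s_{a+1,b}+s_{a,b+1}+s_{a+1,b+1}.$$
In each of these sums (with $a<b$ in the second) the terms have distinct degrees. It follows that $M$ is generated over $\A$ by $q_{0}$, and that the $s_{ab}$ span a submodule generated by $s_{01}$.

Let $E$ be the quotient of $S(M)$ by the invariant ideal generated by all $q_{a}^{2}$ and $s_{ab}^{2}$, and let $E'\subseteq E$ be the subalgebra generated by the $s_{ab}$. By Remark~\ref{rem:susp}, $E$ and $E'$ are unstable algebras. They are weighted by the degree in the generators. The algebra $E$ is generated over $\A$ by the class $q_{0}$ of degree $n$.

\begin{lemma}\label{lem:even}
Each of the algebras $E'$ and $E$ has a full family.
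\end{lemma}

\begin{proof}
Denote the basis elements of the two summands of $F\oplus\Sigma^{n-2}F$ by $x_{a}$ and $e_{a}$ respectively, and consider the $\A$-algebra
$$T=S(F\oplus\Sigma^{n-2}F)/(x_{0}^{2},x_{1}^{2},\dots).$$
The assignment $s_{ab}\mapsto x_{a}e_{b}+x_{b}e_{a}$ commutes with $P$ and sends each generator to an element of square zero. So it defines a homomorphism of $\A$-algebras $\rho:E'\to T$. Its kernel $J$ is an invariant ideal and is the sum of its weight components. We will show that every $k\geq 3$ is essential for $J$.

The monomial basis of $E'$ corresponds to the finite sets of edges on the vertex set $\N$, the factor $s_{ab}$ being the edge $\{a,b\}$. The image of a graph under $\rho$ is a sum over its orientations, in which an edge directed from $a$ to $b$ contributes the factor $x_{a}e_{b}$. Consider the cycle
$$f_{k}=s_{12}s_{23}\cdots s_{k-1,k}s_{k1}.$$
An orientation in which two edges leave the same vertex contributes zero to $\rho(f_{k})$. Only the two cyclic orientations remain, and they give the same monomial. Therefore $f_{k}\in J^{(k)}$.

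Let $\lambda:E'\to\F_{2}$ be the linear functional equal to $1$ on the graphs that form a single cycle with vertex set $\{1,\dots,k\}$, and to $0$ on all other graphs. Then $\lambda(f_{k})=1$, so it suffices to prove that
\begin{equation}\label{eq:lambda}
\lambda(s_{ab}h)=0\quad\text{for all } h\in J \text{ and } a\neq b.
\end{equation}
We may assume that $a,b\in\{1,\dots,k\}$. For a graph $\Gamma$, we have $\lambda(s_{ab}\Gamma)=1$ exactly when $\Gamma$ is a path from $a$ to $b$ with vertex set $\{1,\dots,k\}$. Now consider the basis monomial
$$\mu=x_{a}e_{b}\prod_{1\leq c\leq k,\ c\neq a,b}x_{c}e_{c}$$
of $T$. If some orientation of $\Gamma$ contributes $\mu$, then $\Gamma$ has vertex set $\{1,\dots,k\}$, the vertices $a$ and $b$ have valency one, and the others have valency two. Such a graph is the disjoint union of a path from $a$ to $b$ and some number $j$ of cycles, and exactly $2^{j}$ of its orientations contribute $\mu$. Thus the coefficient of $\mu$ in $\rho(\Gamma)$ equals $\lambda(s_{ab}\Gamma)$ for every $\Gamma$. By linearity, $\lambda(s_{ab}h)$ is the coefficient of $\mu$ in $\rho(h)$, which proves \eqref{eq:lambda}.

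Lemma~\ref{lem:family} now gives a full family $(J_{X})$ in $E'$. The algebra $E$ is a free $E'$-module whose basis consists of the square-free monomials in the $q_{a}$. Hence the invariant ideals $J_{X}E$ satisfy $J_{X}E\cap E'=J_{X}$, and they form a full family in $E$.
\end{proof}

\smallskip

Suppose now that $p$ is odd, and fix an even integer $r\geq 0$. Let $\Omega=S(\Sigma^{r}F\oplus\Sigma F)$. We choose bases $\xi,x_{0},x_{1},\dots$ of $\Sigma^{r}F$ and $\eta,e_{0},e_{1},\dots$ of $\Sigma F$ so that
$$|\xi|=r+1,\quad |x_{a}|=r+2p^{a},\quad |\eta|=2,\quad |e_{a}|=2p^{a}+1,$$
$$P\xi=\xi,\quad P\eta=\eta,\quad Px_{a}=x_{a}+x_{a+1},\quad Pe_{a}=e_{a}+e_{a+1},$$
$$\beta\xi=-x_{0},\quad \beta\eta=e_{0},\quad \beta x_{a}=\beta e_{a}=0.$$
Thus $\Omega$ is a polynomial algebra in $\eta$ and the $x_{a}$, tensored with an exterior algebra in $\xi$ and the $e_{a}$. Let $\partial$ be the graded derivation of $\Omega$, of odd degree $r-1$, defined by
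$$\partial\eta=\xi,\qquad \partial e_{a}=x_{a},\qquad \partial\xi=\partial x_{a}=0.$$
Checking on the generators, we find that $\partial^{2}=0$, $\partial P=P\partial$ and $\partial\beta=-\beta\partial$.

Let $W'$ be the span of all $\eta e_{a}$ and $e_{a}e_{b}$, and let $W=\F_{p}\eta^{2}\oplus W'$. Both are $\A$-submodules of $\Omega$. The formulas
$$\beta(\eta^{2})=2\eta e_{0},\qquad P^{p^{a}}(\eta e_{a})=\eta e_{a+1},$$
$$\beta(\eta e_{b})=e_{0}e_{b},\qquad P^{p^{a}}(e_{a}e_{b})=e_{a+1}e_{b}\quad (a<b)$$
show that $W$ is generated over $\A$ by $\eta^{2}$, and $W'$ by $\eta e_{0}$. Put
$$v_{a}=\partial(\eta e_{a})=\eta x_{a}+\xi e_{a},\qquad w_{ab}=\partial(e_{a}e_{b})=x_{a}e_{b}-x_{b}e_{a}.$$
These elements span the module $\partial W'$, which is generated by the class $v_{0}$ of degree $r+4$. Together with $\xi\eta$ they span the module $\partial W$, which is generated by the class $\xi\eta$ of degree $r+3$.

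Let $B$ be the subalgebra of $\Omega$ generated by either $\partial W$ or $\partial W'$; the argument below applies to both choices. It is a weighted $\A$-algebra, with $B^{(1)}$ equal to the chosen module, and $\partial B=0$. Every monomial occurring in an element of $B_{+}$ has a factor from $\Sigma F$, so $B_{+}$ is a suspension. The ideal $L$ of $B$ generated by all $v_{a}^{p}$ is invariant, because $P(v_{a}^{p})=v_{a}^{p}+v_{a+1}^{p}$ and $\beta(v_{a}^{p})=0$. The other generators of $B$ have odd degree, so all $p$-th powers of homogeneous elements of $B_{+}$ lie in $L$. By Remark~\ref{rem:susp},
$$C=B/L$$
is a weighted unstable algebra. It is generated over $\A$ by one class, of degree $r+3$ for the first choice and $r+4$ for the second.

\begin{lemma}\label{lem:odd}
For both choices of $B$, the algebra $C$ has a full family.
\end{lemma}

\begin{proof}
Let $I$ be the ideal of $\Omega$ generated by all $x_{a}^{p}$. It is invariant and is spanned by monomials. Hence $J=B\cap I$ is an invariant ideal of $B$ and is the sum of its weight components. Since $v_{a}^{p}=\eta^{p}x_{a}^{p}$, we have $L\subseteq J$.

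Take an integer $k>1$ with $k\equiv 1\pmod p$, and set
$$\ell=k(p-1)+1,\qquad d=k(p-2)+2.$$
Then $\ell>p$ and $p$ divides $d$. Consider the elements
$$b_{k}=w_{23}w_{34}\cdots w_{k-1,k}\;v_{1}^{p-1}(v_{2}\cdots v_{k-1})^{p-2}v_{k}^{p-1}\in B^{(\ell-1)},\qquad f_{k}=w_{12}b_{k}\in B^{(\ell)}.$$
Since $e_{a}^{2}=0$, we have $e_{a}w_{a,a+1}=x_{a}e_{a}e_{a+1}$ and $e_{a}v_{a}=\eta x_{a}e_{a}$. The first equality gives
$$e_{1}e_{2}\,w_{23}\cdots w_{k-1,k}=x_{2}\cdots x_{k-1}\,e_{1}\cdots e_{k},$$
and the second one then gives
$$e_{1}e_{2}\,b_{k}=\eta^{d}\theta_{1}\cdots\theta_{k},\qquad\text{where }\theta_{a}=x_{a}^{p-1}e_{a}.$$
Denote this monomial by $g_{k}$, and note that $g_{k}\notin I$. We apply $\partial$ to both sides. As $\partial b_{k}=0$, $\partial(\eta^{d})=0$ and $\partial\theta_{a}=x_{a}^{p}$, we obtain
\begin{equation}\label{eq:fk}
f_{k}=\partial g_{k}=\eta^{d}\sum_{a=1}^{k}(-1)^{a-1}x_{a}^{p}\,\theta_{1}\cdots\theta_{a-1}\theta_{a+1}\cdots\theta_{k}.
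\end{equation}
In particular, $f_{k}\in J^{(\ell)}$.

Let $\lambda:\Omega\to\F_{p}$ be the coefficient of the monomial
$$\mu=\eta^{d}x_{1}^{p}\,\theta_{2}\cdots\theta_{k}.$$
By \eqref{eq:fk}, $\lambda(f_{k})=1$. We claim that $\lambda(\partial I)=0$. Indeed, suppose that $\mu$ occurs in $\partial m$ for a monomial $m$. Every monomial of $\partial m$ arises from $m$ by replacing a factor $\eta$ with $\xi$, or a factor $e_{a}$ with $x_{a}$. The first case is excluded because $\mu$ does not contain $\xi$. In the second case $\mu$ must contain $x_{a}$ and must not contain $e_{a}$, which forces $a=1$. Then $m=\pm g_{k}\notin I$. Since $I$ is spanned by monomials, the claim follows.

For $w\in W$ and $h\in J$ we have $\partial h=0$ and $wh\in I$, so $(\partial w)h=\partial(wh)\in\partial I$. Therefore $\lambda$ vanishes on $B^{(1)}J$, and
$$f_{k}\notin B^{(1)}J^{(\ell-1)}.$$
The ideal $L$ is generated by elements of $J^{(p)}$ and $\ell>p$, so $L^{(\ell)}\subseteq B^{(1)}J^{(\ell-1)}$. It follows that $\ell$ is essential for the ideal $J/L$ of $C$. There are infinitely many choices of $k$, and Lemma~\ref{lem:family} applies.
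\end{proof}

\smallskip

We turn to generators of small degree. Let $G$ be a free graded commutative algebra with a multiplicative operation $P=\sum_{i}P^{i}$, where $P^{0}$ is the identity. Assume that its generators consist of finitely many {\em fixed variables}, killed by all $P^{i}$ with $i>0$, and finitely many {\em strings}. A string is a sequence of variables $y_{a}$, indexed by the integers $a\geq 0$ or by the integers $a\geq 1$, all polynomial or all exterior, such that
$$P^{p^{a}}y_{a}=y_{a+1},\qquad P^{i}y_{a}=0\quad (i\neq 0,\,p^{a}).$$

Let $s$ be the number of strings. A monomial $m$ of $G$ is described by the exponent vector $m_{*}$ of the fixed variables and the exponent vectors $m_{a}\in\N^{s}$ of the string variables of index $a$. Write $\|m_{a}\|$ for the sum of the coordinates of $m_{a}$. We compare two monomials by comparing lexicographically their vectors at the largest index where they differ, with $*$ regarded as smaller than $0$. This is a well-ordering compatible with multiplication. For $j\in\N$, let $\tau_{j}m$ be the monomial obtained from $m$ by raising every index $a\geq j$ by one.

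\begin{lemma}\label{lem:leading}
Let $f\in G$ have leading monomial $m$, let $j\in\N$, and put $N=\sum_{a\geq j}\|m_{a}\|p^{a}$. Then $P^{N}f$ has leading monomial $\tau_{j}m$.
\end{lemma}

\begin{proof}
Let $m'\leq m$ be a monomial of $f$. Every term of $P^{N}m'$ is obtained by raising the indices of some factors of $m'$ by one. If $c_{a}\in\N^{s}$ records the raised factors of index $a$, then $c_{a}\leq m'_{a}$ coordinatewise and $\sum_{a}\|c_{a}\|p^{a}=N$. The resulting monomial $m''$ satisfies
$$m''_{a+1}=m'_{a+1}-c_{a+1}+c_{a}\qquad (a\geq 0).$$

Suppose that the equalities $c_{a}=m'_{a}=m_{a}$ fail for some $a\geq j$, and take the largest such $a$. Then $m''$ and $\tau_{j}m$ agree at all indices greater than $a+1$. At the index $a+1$ their vectors are $c_{a}$ and $m_{a}$. Since $m'\leq m$ and these two monomials agree above $a$, we have $c_{a}\leq m'_{a}\leq m_{a}$ lexicographically. One of the inequalities is strict, so $m''<\tau_{j}m$.

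If the equalities hold for all $a\geq j$, then the choice of $N$ forces $c_{a}=0$ for $a<j$. In this case $m''=\tau_{j}m'\leq\tau_{j}m$, with equality only for $m'=m$. For $m'=m$ the term $\tau_{j}m$ arises in exactly one way, namely by raising all factors of index at least $j$. Its coefficient is therefore nonzero.
\end{proof}

\begin{lemma}\label{lem:acc}
The ideals of $G$ closed under all $P^{i}$ satisfy the ascending chain condition.
\end{lemma}

\begin{proof}
Regard a monomial $m$ as the vector $m_{*}$ together with the finite word $(m_{0},m_{1},\dots)$ over $\N^{s}$, ending at the largest index that occurs in $m$. Write $m\preceq m'$ if $m_{*}\leq m'_{*}$ and there is a strictly increasing map $\pi$ between the positions of the two words such that $m_{a}\leq m'_{\pi(a)}$ for all $a$, the inequalities being coordinatewise. By Dickson's lemma and Higman's lemma \cite{Higman}, every infinite sequence of monomials $m^{(1)},m^{(2)},\dots$ contains a pair $m^{(i)}\preceq m^{(j)}$ with $i<j$.

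If $m\preceq m'$, then $m'$ is, up to sign, a multiple of a monomial obtained from $m$ by a sequence of the maps $\tau_{0},\tau_{1},\dots$. Let $J$ be an ideal closed under all $P^{i}$. By Lemma~\ref{lem:leading}, if $m$ is the leading monomial of an element of $J$, then so is $m'$.

Now suppose that $J_{1}\subsetneq J_{2}\subsetneq\cdots$ are such ideals. Choose $f_{i}\in J_{i+1}\setminus J_{i}$ with the least possible leading monomial $m^{(i)}$, and take $i<j$ with $m^{(i)}\preceq m^{(j)}$. Some element of $J_{i+1}\subseteq J_{j}$ has leading monomial $m^{(j)}$. Subtracting a scalar multiple of it from $f_{j}$, we get an element of $J_{j+1}\setminus J_{j}$ with a smaller leading monomial. This contradicts the choice of $f_{j}$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $p$ be a prime and let $n_{1},\dots,n_{s}$ be positive integers. The algebra
$$H=H^{*}\big(K(\Z/p,n_{1})\times\dots\times K(\Z/p,n_{s});\F_{p}\big)$$
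satisfies the ascending chain condition for invariant ideals if and only if $n_{i}\leq 2$ for all $i$. If some $n_{i}\geq 3$, then $H$ has a full family of invariant ideals.
\end{theorem}

\begin{proof}
Suppose that $n=n_{i}\geq 3$ for some $i$. There is an unstable algebra that has a full family and is generated over $\A$ by one class of degree $n$. For $p=2$ it is the algebra $E$ of Lemma~\ref{lem:even}. For odd $p$ it is the algebra $C$ of Lemma~\ref{lem:odd}, where we use $\partial W$ and $r=n-3$ if $n$ is odd, and $\partial W'$ and $r=n-4$ if $n$ is even. This algebra is a quotient of $H=H_{n_{1}}\otimes\dots\otimes H_{n_{s}}$, and the inverse images of its ideals form a full family in $H$.

Suppose now that all $n_{i}\leq 2$. The powers of $H_{+}$ are invariant, so $P$ acts on
$$G=\bigoplus_{k\geq 0}H_{+}^{k}/H_{+}^{k+1}.$$
This algebra is free graded commutative on the generators listed in Section 2, and the action on a generator is computed modulo $H_{+}^{2}$. Let us check that $G$ has the form considered in Lemma~\ref{lem:acc}.

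The generators $t$, $u$ and $\iota$ become fixed variables, since $Pt=t$, $Pu=u+u^{p}$ and $P\iota=\iota+\iota^{p}$. Let $c$ be one of the generators $y_{a}$, $z_{a}$ in \eqref{eq:H2even} or \eqref{eq:H2odd}. For $i>p^{a}$, the element $P^{i}c$ is either zero or $c^{p}$, by instability. For $0<i<p^{a}$, no generator of $H_{2}$ has the degree of $P^{i}c$, so this element lies in $H_{+}^{2}$. For $i=p^{a}$, we have $P^{p^{a}}y_{a}=y_{a+1}$ by definition. If $p$ is odd and $a\geq 1$, the Adem relation $P^{pj}\beta P^{j}=\beta P^{pj}P^{j}$ with $j=p^{a-1}$ gives
$$P^{p^{a}}z_{a}=P^{p^{a}}\beta P^{p^{a-1}}y_{a-1}=\beta y_{a+1}=z_{a+1}.$$
Thus the $y_{a}$ and the $z_{a}$ of each factor $H_{2}$ form strings in $G$.

For an invariant ideal $J$ of $H$, the associated graded ideal $\operatorname{gr}J\subseteq G$ is closed under all $P^{i}$. In every cohomological degree, $J$ and $\operatorname{gr}J$ have the same finite dimension. Hence a strictly ascending chain of invariant ideals of $H$ gives a strictly ascending chain in $G$, which is finite by Lemma~\ref{lem:acc}.
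\end{proof}

\section{Final remarks}

Theorem~\ref{thm:main} has the following consequence for presentations of unstable algebras.

\begin{corollary}
Every connected unstable algebra generated over $\A$ by finitely many classes of degree at most two is finitely presented. For each $n\geq 3$, there are continuum many pairwise non-isomorphic unstable algebras that are generated over $\A$ by one class of degree $n$ and are not finitely presented.
\end{corollary}

\begin{proof}
The ascending chain condition makes every invariant ideal finitely generated, which gives the first assertion. If $n\geq 3$, then $H_{n}$ has continuum many invariant ideals. A quotient of $H_{n}$ has only finitely many elements of degree $n$, so each isomorphism class arises from only finitely many of these ideals. It remains to note that there are only countably many finite presentations.
\end{proof}

The same arguments apply to most integral Eilenberg--Mac Lane spaces. For $n\leq 2$ the ring $H^{*}(K(\Z,n);\F_{p})$ is finitely generated. For $n=3$ it is the subalgebra of $H_{2}$ generated by the $y_{a}$ with $a\geq 1$ if $p=2$, and by all $y_{a}$ and $z_{a}$ if $p$ is odd, so the proof of the positive part of Theorem~\ref{thm:main} applies to it. In general, $H^{*}(K(\Z,n);\F_{p})$ is the free unstable algebra on a class of degree $n$ with zero Bockstein \cite{Cartan, Serre}. The generator $s_{01}$ of $E'$ and the generator $v_{0}$ of the second algebra $C$ both have zero Bockstein. Lemmas~\ref{lem:even} and~\ref{lem:odd} therefore give the following result.

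\begin{corollary}
The algebra $H^{*}(K(\Z,n);\F_{p})$ satisfies the ascending chain condition for invariant ideals if $n\leq 3$. It does not satisfy this condition if $n\geq 4$ and either $p=2$ or $n$ is even.
\end{corollary}

We leave open the case of $K(\Z,n)$ with $p$ odd and $n\geq 5$ odd. We also do not know whether any of the algebras constructed here without a finite presentation is the cohomology of a space.

\end{document}
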